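\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\usepackage{enumerate}

\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}[2]{\begin{pmatrix} #1 & #2 \end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix} #1 \\ #2 \end{pmatrix}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
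\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title[A Non-Commutative Berkson-Porta Formula]{Composition Semigroups of Non-Commutative Functions and an Operator-Valued Berkson-Porta Formula.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1978, Berkson and Porta found the generators of all continuous semigroups of analytic self-maps of a half plane. Anshelevich and Williams began the corresponding theory for non-commutative functions and described the semigroups associated with operator-valued monotone convolution. In this article we classify all norm continuous semigroups of non-commutative self-maps of the upper half plane over an arbitrary unital C$^*$-algebra $\cB$. Their generators are exactly the $\cB$-valued functions of the form $P_{11}(b)+P_{12}(b)b+bP_{21}(b)+bP_{22}(b)b$, where $P$ is a non-commutative Pick function with values in $M_2(\cB^{**})$. For any von Neumann algebra $\cB$, injective or not, $P$ can be chosen with values in $M_2(\cB)$, and pointwise continuity of the semigroup suffices. The classical generators, those of monotone convolution semigroups, and those of norm continuous quantum dynamical semigroups are all instances of this formula. As a consequence, we extend the theorem of Lindblad and Christensen-Evans from completely positive to completely contractive semigroups.
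\end{abstract}

\maketitle

\section{Introduction}

A continuous semigroup of analytic self-maps of the upper half plane $\C^+$ is always the flow of a vector field, and the vector fields which occur are known explicitly.

\begin{theorem}[Berkson and Porta \cite{BP}]\label{classical}
Let $\{F_t\}_{t\ge0}$ be a composition semigroup of analytic self-maps of $\C^+$ with $F_t\to\id$ pointwise as $t\downarrow0$. Then $dF_t/dt=\Phi\circ F_t$, where
\[
\Phi(b)=p(b)\qquad\text{or}\qquad \Phi(b)=(b-\tau)\,p(b)\,(b-\bar\tau)
\]
for an analytic function $p$ with $\im p\ge0$ and a point $\tau$ with $\im\tau\ge0$. Conversely, every such $\Phi$ generates a semigroup.
\end{theorem}

In operator-valued probability, $\C^+$ is replaced by the non-commutative upper half plane $H^+(\cB)$ over a unital C$^*$-algebra $\cB$. Monotone convolution corresponds to composition of self-maps of $H^+(\cB)$, and this led Anshelevich and Williams \cite{AW} to study their semigroups. They treated semigroups which increase the imaginary part and are asymptotic to the identity at infinity, and obtained an analogue of the first form $\Phi=p$ in Theorem~\ref{classical}. Jekel \cite{Jekel} developed a time-dependent theory in the same chordal setting. For general semigroups, the theory of holomorphic flows in Banach spaces provides a generator under a uniform continuity assumption, and tests for generators by inequalities \cite{RS}. To our knowledge, no formula for the generators was known, even for $\cB=M_d(\C)$ with $d\ge2$.

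The general problem has a feature which is invisible in one variable. Every semigroup of unital completely positive maps on $\cB$ acts on $H^+(\cB)$. A complete answer must therefore include the description of their generators, due to Gorini, Kossakowski and Sudarshan \cite{GKS}, Lindblad \cite{Lindblad}, and in general to Christensen and Evans \cite{CE}.

Our main result is such an answer. A \emph{Pick function} is a non-commutative function $P$ on $H^+(\cB)$ with $\im P\ge0$. For $R>0$, let $H_R$ be the set of all square matrices $b$ over $\cB$, of any size, with $\|b\|\le R$ and $\im b\ge 1/R$.

\begin{theorem}\label{main}
Let $\cB$ be a unital C$^*$-algebra.
\begin{enumerate}[(a)]
\item Let $\{F_t\}_{t\ge0}$ be a composition semigroup of non-commutative self-maps of $H^+(\cB)$. Assume that $F_t\to\id$ as $t\downarrow0$, uniformly on some ball of $\cB$ centered at $i1$. Then $\Phi=\lim_{t\downarrow0}(F_t-\id)/t$ exists uniformly on every $H_R$, we have $dF_t/dt=\Phi\circ F_t$, and
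\begin{equation}\label{formula}
\Phi(b)=\row{1}{b}P(b)\col{1}{b}
\end{equation}
for a Pick function $P$ with values in $M_2(\cB^{**})$.
\item If $\cB$ is a von Neumann algebra, it is enough to assume in (a) that $F_t(b)\to b$ in norm for each $b\in\cB\cap H^+(\cB)$. Moreover, $P$ can be chosen with values in $M_2(\cB)$.
\item Conversely, let $P$ be a Pick function with values in $M_2(\cB^{**})$ for which the right hand side of \eqref{formula} has values in $\cB$. Then $\Phi$ is the generator of a unique semigroup as in (a).
\end{enumerate}
\end{theorem}

Thus, over a von Neumann algebra, the continuity hypothesis is the same as in Theorem~\ref{classical}, and the only constraint on $P$ is $\im P\ge0$. The three families of generators mentioned above correspond to
\[
P=p(b)\mat{|\tau|^2}{-\tau}{-\bar\tau}{1},\qquad P=\mat{p(b)}{0}{0}{0},\qquad P=\mat{\Psi(b)}{\kappa}{\kappa^*}{0},
\]
where $\Psi$ is completely positive. A constant self-adjoint $P$ gives a Riccati vector field. Pick functions themselves have a Herglotz type representation \cite{PPT}, so \eqref{formula} may be read as a L\'evy-Hin\v{c}in formula for all of these semigroups. The function $P$ is not unique, and we do not address Denjoy-Wolff points, for which see \cite{BS}.

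Each difference quotient $(F_t-\id)/t$ has the form \eqref{formula}, with
\[
P_t=\frac1t\mat{F_t}{-1/2}{-1/2}{0}.
\]
These functions diverge as $t\downarrow0$, and the problem is to replace them by bounded ones. We do this by removing a copy of the identity representation from a transfer function realization of $F_t$. Such realizations come from Arveson's extension theorem, so there is no reason for the resulting function to have values in $M_2(\cB^{**})$ unless $\cB^{**}$ is injective. The main new step is a minimization over all realizations. A minimizer produces coefficients which commute with the commutant of $\cB^{**}$.

Section~\ref{prelim} fixes notation and recalls the realization theorem. Section~\ref{near} contains the minimization argument and the resulting description of maps close to the identity. Theorem~\ref{main} is proved in Section~\ref{generators}. In Section~\ref{linear} we obtain a Lindblad form for completely contractive semigroups and recover the Christensen-Evans theorem. We also show there that $\cB^{**}$ cannot be replaced by $\cB$ in general, and that the formula fails for semigroups which are merely holomorphic. The Appendix contains the automatic continuity results used in Theorem~\ref{main}.

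\section{Preliminaries}\label{prelim}

Throughout, $\cB$ is a unital C$^*$-algebra, and $\cL(\cH)$ is the algebra of bounded operators on a Hilbert space $\cH$. We set
\begin{align*}
H^+(\cB)&=\bigsqcup_{n\ge1}\{b\in M_n(\cB):\im b\ge\delta\text{ for some }\delta>0\},\\
\D(\cB)&=\bigsqcup_{n\ge1}\{z\in M_n(\cB):\|z\|<1\}.
\end{align*}
A \emph{non-commutative function} $f$ on one of these sets, with values in a C$^*$-algebra $\mathcal A$, sends $n\times n$ matrices over $\cB$ to $n\times n$ matrices over $\mathcal A$, and satisfies $sf(z)=f(z')s$ whenever $sz=z's$ for a rectangular scalar matrix $s$. Equivalently, it respects direct sums and similarities \cite{KVV}. A \emph{composition semigroup} satisfies $F_0=\id$ and $F_{s+t}=F_s\circ F_t$. We write $dF_t/dt=\Phi\circ F_t$, which is opposite to the sign convention of \cite{AW}.

Linear maps are applied to matrices entrywise, fixed operators act diagonally, and we identify $M_n(M_2(\mathcal A))$ with $M_2(M_n(\mathcal A))$. For a function $G$ on $\D(\cB)$ and $r<1$, we write $\|G\|_r$ for the supremum of $\|G(z)\|$ over all matrices $z$, of all sizes, with $\|z\|\le r$. A \emph{Herglotz function} is a non-commutative function $h$ on $\D(\cB)$ with $\re h\ge0$. If $h$ has values in $M_2(\cB^{**})$, we put
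\begin{equation}\label{discfield}
X_h(z)=-\row{1}{z}h(z)\col{z}{1}.
\end{equation}

The Cayley transform $z=(b-i)(b+i)^{-1}$ identifies $H^+(\cB)$ with $\D(\cB)$. It sends each $H_R$ into a ball of radius less than one, and its inverse sends each such ball into some $H_R$. Velocities are related by $\dot b=\frac1{2i}(b+i)\dot z(b+i)$. With $N=\left(\begin{smallmatrix}i&-i\\1&1\end{smallmatrix}\right)$ we have
\[
(b+i)\row1z=\row1bN,\qquad \col z1(b+i)=N^*\col1b .
\]
Hence $\dot z=X_h(z)$ is equivalent to $\dot b=\Phi(b)$, with $\Phi$ as in \eqref{formula} and
\begin{equation}\label{cayley}
P(b)=\tfrac i2\,Nh(z)N^*.
\end{equation}
This is a bijection between Herglotz functions and Pick functions, so we may work on $\D(\cB)$.

\begin{definition}
A \emph{system} over $\cB$ on $\cH$ consists of a unital $*$-representation $\pi:\cB\to\cL(\cK)$ and a contraction
\[
U=\mat{A}{V^*}{W}{D}\in\cL(\cH\oplus\cK).
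\]
Its \emph{transfer function} is
\begin{equation}\label{transfer}
z\mapsto A+V^*\pi(z)(1-D\pi(z))^{-1}W,\qquad z\in\D(\cB).
\end{equation}
A \emph{word} is an expression $w=\pi(x_1)D\pi(x_2)\cdots D\pi(x_k)$ with $k\ge1$ and $x_j\in\cB$. We regard it as a formal expression, which can be evaluated in any system. The operators $V^*wW$ are the \emph{moments} of the system.
\end{definition}

Words form a semigroup containing $1$, $D$ and $\pi(\cB)$. The transfer function is determined by $A$ and the moments. Conversely, if $z$ has small entries $x_1,\dots,x_k$ on the superdiagonal and zeros elsewhere, the upper right entry of \eqref{transfer} is the corresponding moment.

A family of systems on $\cH$ has an \emph{ultraproduct} along any ultrafilter. Here $\cK$ is the Hilbert space ultraproduct of the $\cK_\lambda$, the maps $\pi$ and $D$ act coordinatewise, $V\xi=(V_\lambda\xi)$, $W\xi=(W_\lambda\xi)$, and $A$ is the weak limit of the $A_\lambda$. Matrix coefficients of $U$ are limits of those of $U_\lambda$, so $U$ is a contraction. The moments and the transfer function of the ultraproduct are the weak limits of the given ones.

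The following realization theorem is due to Agler and McCarthy \cite{AM} and, in this generality, to Ball, Marx and Vinnikov \cite{BMV}; see also \cite{PPT}. We include a proof of the form we need.

\begin{theorem}\label{realization}
Every non-commutative function $F$ on $\D(\cB)$ with values in $\cL(\cH)$ and $\|F(z)\|\le1$ is the transfer function of a system.
\end{theorem}

\begin{proof}
Fix $z\in M_n(\cB)$ with $\|z\|<1$. For $y\in M_n(\C)$ put
\[
\theta(y)=y-z^*yz,\qquad \theta'(y)=y-F(z)^*yF(z).
\]
Since $y=\sum_{j\ge0}z^{*j}\theta(y)z^j$, the map $\theta$ is injective, and $\theta(y)\ge0$ implies $y\ge0$. In that case $y_s=y+s$ satisfies $\|y_s^{1/2}zy_s^{-1/2}\|<1$ for $s>0$. Thus $\|y_s^{1/2}F(z)y_s^{-1/2}\|\le1$, and letting $s\downarrow0$ gives $\theta'(y)\ge0$. The same argument for $z\oplus\dots\oplus z$ shows that $\theta'\circ\theta^{-1}$ is completely positive.

The domain of this map is a self-adjoint subspace containing the positive invertible element $\theta(1)$. After conjugating by $\theta(1)^{-1/2}$, the theorems of Arveson and Stinespring \cite{Paulsen} apply. They give a unital representation $\pi:\cB\to\cL(\cK)$ and an operator $u:\cH^n\to\cK^n$ with $\theta'(y)=u^*\pi(\theta(y))u$. That is,
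\[
y+(\pi(z)u)^*y(\pi(z)u)=F(z)^*yF(z)+u^*yu,\qquad y\in M_n(\C).
\]
Taking $y$ to be a matrix unit, we find a partial isometry $U$ on $\cH\oplus\cK$ which sends $(\xi_j,(\pi(z)u\xi)_j)$ to $((F(z)\xi)_j,(u\xi)_j)$ for all $\xi\in\cH^n$ and all $j$. So $u=W+D\pi(z)u$ and $F(z)=A+V^*\pi(z)u$, and \eqref{transfer} agrees with $F$ at $z$. Direct sums handle any finite set of points, and an ultraproduct over the finite sets handles all points.
\end{proof}

In particular such an $F$ is analytic, and its derivative at $0$ is the complete contraction $F'(0)=V^*\pi(\cdot)W$. Applying this to $(h-1)(h+1)^{-1}$ shows that every Herglotz function $h$ is analytic. For $\|u\|=1$, the Taylor coefficients of positive order of $\zeta\mapsto h(\zeta u)$ are twice the Fourier coefficients of a positive function, so their norms are at most $2\|h(0)\|$. This gives Harnack's inequality
\begin{equation}\label{harnack}
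\|h\|_r\le\frac{1+r}{1-r}\,\|h(0)\|.
\end{equation}
We also use the Cauchy estimate: for $r<r'<1$, an analytic $G$ has Lipschitz constant at most $\|G\|_{r'}/(r'-r)$ on the ball of radius $r$, in every matrix size.

\section{Non-Commutative Functions Close to the Identity.}\label{near}

Let $\cM\subset\cL(\cH)$ be a von Neumann algebra. For a system over $\cM$ on $\cH$, an \emph{intertwiner} is an operator $J:\cH\to\cK$ with $\pi(x)J=Jx$ for all $x\in\cM$. Then $J^*J\in\cM'$, and $JJ^*$ commutes with $\pi(\cM)$. Representations are not assumed to be normal.

The next proposition is the heart of the paper. Step 2 of its proof is a variant of the averaging method by which Christensen and Sinclair \cite{CS} produce module maps. Step 3 is what allows us to stay inside $\cM$ without injectivity.

\begin{proposition}\label{intertwiner}
Suppose that a system over $\cM$ on $\cH$ has $A$ and all of its moments in $\cM$, and that $\|V^*\pi(\cdot)W-\id\|_{\cb}\le\eps\le1/2$. Then there is a system with the same $A$ and the same moments, and an isometric intertwiner $J$ for it, such that $\|V^*J-1\|\le2\eps$ and
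\begin{equation}\label{inM}
V^*wJ,\quad J^*wW,\quad J^*wJ\ \in\ \cM\qquad\text{for every word }w.
\end{equation}
\end{proposition}

\begin{proof}
Call a pair $(\Sigma,R)$ \emph{admissible} if $\Sigma$ is a system with the given $A$ and the given moments, and $R:\cH\to\cK$ is a contraction such that
\[
V^*wR\in\cM\ \text{ for every word }w,\qquad \|V^*\pi(\cdot)R-\id\|_{\cb}\le\eps .
\]
The given system with $R=W$ is admissible. Ultraproducts of admissible pairs, with $R\xi=(R_\lambda\xi)$, are admissible, and $R^*R$ is then the weak limit of $R_\lambda^*R_\lambda$. We use three further operations on an admissible pair.

\begin{enumerate}[(i)]
\item \emph{Compression.} Let $E$ be the projection onto the closed span of the vectors $w^*V\eta$, for words $w$ and $\eta\in\cH$. It commutes with $\pi(\cM)$, and $EV=V$ and $Ew=EwE$. Compress $\Sigma$ to $E\cK$ and replace $R$ by $ER$. The operators $V^*wW$ and $V^*wR$ do not change, so the new pair is admissible. It is also \emph{observable}: a vector annihilated by all the $V^*w$ is zero.

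\item \emph{Averaging over $\cM$.} Let $(v_j)$ be a family in $\cM$ with $\sum v_jv_j^*=1$ strongly. Keep $\Sigma$ and put $R'=\sum\pi(v_j)Rv_j^*$. The row $(\pi(v_j))$ is a contraction, so
\[
R'^*R'\le\sum v_jR^*Rv_j^*.
\]
We have $V^*wR'=\sum(V^*w\pi(v_j)R)v_j^*\in\cM$. If $\theta=V^*\pi(\cdot)R-\id$, then $V^*\pi(x)R'-x=\sum\theta(xv_j)v_j^*$, and this map has completely bounded norm at most $\eps$. So $(\Sigma,R')$ is admissible.

\item \emph{Averaging over $\cM'$.} Let $(v_j)$ be a family in $\cM'$ with $\sum v_jv_j^*=1$ strongly. Take the direct sum over $j$ of copies of $(\cK,\pi,D)$, keep $A$, and replace each $Y\in\{V,W,R\}$ by the column $(Yv_j^*)_j$. Since $\sum v_jxv_j^*=x$ for $x\in\cM$, the new operator $U$ is a compression of $\bigoplus_jU$, and $V^*wW$ and $V^*wR$ do not change. The new pair is admissible, and $R^*R$ is replaced by $\sum v_jR^*Rv_j^*$.
\end{enumerate}
Operations (i) and (iii) take intertwiners to intertwiners.

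\emph{Step 1: a minimal bound.} Consider the central elements $c\le1$ of $\cM$ such that $R^*R\le c$ for some admissible pair. This set contains $1$. By the ultraproduct construction, it contains the infimum of each of its chains. Fix a minimal element $c$. We claim:
\begin{equation}\label{claim}
\begin{gathered}
\text{if $(\Sigma,R)$ is admissible and $R^*R\le c-a$,}\\
\text{where $a\ge0$ lies in $\cM$ or in $\cM'$, then $a=0$.}
\end{gathered}
\end{equation}
Suppose $a\ne0$, and let $\mathcal N$ be $\cM$ or $\cM'$ accordingly. Then $a\ge\delta e$ for some $\delta>0$ and some nonzero projection $e\in\mathcal N$. Let $q$ be the central support of $e$. Choose a maximal family of nonzero partial isometries $v_j\in\mathcal N$ with $v_j^*v_j\le e$ and mutually orthogonal ranges. By comparison theory, $\sum v_jv_j^*=q$. Adjoining $1-q$, we obtain a family with $\sum v_jv_j^*=1$ and $\sum v_jev_j^*=q$. Operation (ii) or (iii) now yields an admissible pair with $R^*R\le c-\delta q$. This contradicts minimality, and proves \eqref{claim}.

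By (i), there is an observable admissible pair $(\Sigma,J)$ with $J^*J\le c$. We fix it for the rest of the proof.

\emph{Step 2: $J$ is an intertwiner.} For a unitary $u\in\cM$, put
\[
R=\tfrac12(J+\pi(u)Ju^*),\qquad \Delta=\tfrac12(J-\pi(u)Ju^*).
\]
The pair $(\Sigma,R)$ is admissible by (ii), and
\[
R^*R+\Delta^*\Delta=\tfrac12(J^*J+uJ^*Ju^*)\le c.
\]
For a word $w$ with $\|w\|\le1$, the operator $m=V^*w\Delta$ belongs to $\cM$ and satisfies $m^*m\le\Delta^*\Delta$. So $R^*R\le c-m^*m$, and $m=0$ by \eqref{claim}. Observability gives $\Delta=0$. Hence $J$ is an intertwiner. Now $c-J^*J\in\cM'$, and \eqref{claim} gives $J^*J=c$.

\emph{Step 3: proof of \eqref{inM}.} We already have $V^*wJ\in\cM$. Let $u\in\cM'$ be unitary, and apply (iii) with the family $(2^{-1/2},2^{-1/2}u^*)$. The resulting pair lives on $\cK\oplus\cK$, and has
\[
\tilde J\xi=2^{-1/2}(J\xi,Ju\xi),\qquad \tilde V\eta=2^{-1/2}(V\eta,Vu\eta),\qquad \tilde J^*\tilde J=c.
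\]
Let $E$ be the projection in (i) for this pair. Then $E\tilde J$ is an intertwiner belonging to an admissible pair, so $c-\tilde J^*E\tilde J$ is a positive element of $\cM'$. By \eqref{claim} it vanishes, and so $E\tilde J=\tilde J$.

Thus, for each $\xi\in\cH$, there is a sequence of finite families of words $w_l$ and vectors $\eta_l$ along which, simultaneously,
\[
\sum_lw_l^*V\eta_l\to J\xi,\qquad \sum_lw_l^*Vu\eta_l\to Ju\xi .
\]
Let $Y$ be $W$ or $J$, let $w$ be a word, and let $\xi'\in\cH$. Each $V^*w_lwY$ lies in $\cM$ and therefore commutes with $u$. Hence
\begin{align*}
\langle wYu\xi',Ju\xi\rangle&=\lim\sum_l\langle V^*w_lwYu\xi',u\eta_l\rangle\\
&=\lim\sum_l\langle V^*w_lwY\xi',\eta_l\rangle=\langle wY\xi',J\xi\rangle .
\end{align*}
So $J^*wY$ commutes with every unitary of $\cM'$, and belongs to $\cM$.

\emph{Step 4: normalization.} Since $\|V^*J-1\|\le\eps$ and $\|V\|\le1$, we have $(1-\eps)^2\le c\le1$. As $c$ is central, $Jc^{-1/2}$ is an isometric intertwiner which still satisfies \eqref{inM}. It differs from $J$ by at most $\eps$ in norm, so it has all the required properties.
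\end{proof}

For a non-commutative self-map $F$ of $\D(\cB)$, define
\[
\eps(F)=\|F(0)\|+\|F'(0)-\id\|_{\cb}.
\]
The second estimate below is a matricial version of Harris's continuous form of the Schwarz lemma \cite{Harris}. The third is the one that produces \eqref{formula}.

\begin{proposition}\label{approx}
There are constants $C_r$, $0<r<1$, with the following property. If $F$ is a non-commutative self-map of $\D(\cB)$ and $\eps=\eps(F)\le1/2$, then there is a Herglotz function $h$ with values in $M_2(\cB^{**})$ such that, for all $r$,
\[
\|h\|_r\le C_r\eps,\qquad \|F-\id\|_r\le C_r\eps,\qquad \|F-\id-X_h\|_r\le C_r\eps^2 .
\]
\end{proposition}

\begin{proof}
Represent $\cM=\cB^{**}$ as a von Neumann algebra on $\cH$. Realize $F$ by Theorem~\ref{realization}, and extend $\pi$ normally to $\cM$. The moments with entries $x_j\in\cB$ lie in $\cB$. By separate weak$^*$ continuity, those with entries in $\cM$ lie in $\cM$. By Kaplansky's density theorem, $\|V^*\pi(\cdot)W-\id\|_{\cb}\le\eps$ on $\cM$. We may therefore pass to the system and the isometry $J$ of Proposition~\ref{intertwiner}. Put $Q=1-JJ^*$.

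We now open the feedback loop which runs through the subspace $J\cH$. For $z\in\D(\cB)$ of size $n$ and $v,\xi\in\cH^n$, there are unique $y\in\cH^n$ and $k\in\cK^n$ with
\begin{equation}\label{loop}
\col yk=U\col{\xi}{Jv+\pi(z)Qk},
\end{equation}
because $\|D\pi(z)Q\|<1$. Define $S(z)(v,\xi)=(y,J^*k)$. Explicitly,
\[
S(z)=\mat{V^*J}{A}{0}{0}+\col{V^*\pi(z)Q}{J^*}(1-D\pi(z)Q)^{-1}\row{DJ}{W}.
\]
So $S$ is a non-commutative function. Expand the inverse in a geometric series and substitute $Q=1-JJ^*$. Every entry of every term becomes a finite linear combination of products of $A$ and operators of the forms $V^*wW$, $V^*wJ$, $J^*wW$, $J^*wJ$. Thus $S$ has values in $M_2(\cM)$.

The vectors $Jv$ and $\pi(z)Qk$ are orthogonal, so \eqref{loop} gives
\[
\|y\|^2+\|J^*k\|^2+\|Qk\|^2\le\|\xi\|^2+\|v\|^2+\|Qk\|^2 .
\]
Therefore $\|S(z)\|\le1$, and $h=1-S$ is a Herglotz function.

Next we estimate
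\[
h(0)=\mat{1-V^*J}{-A}{-J^*DJ}{1-J^*W}.
\]
Contractions $Y,Y'$ satisfy $\|Y-Y'\|^2\le2\|1-Y^*Y'\|$. Hence $\|V-W\|\le\sqrt{2\eps}$ and $\|V-J\|\le2\sqrt\eps$. The identity
\[
J^*W-1=(J-V)^*(W-J)+V^*W-V^*J
\]
then gives $\|J^*W-1\|\le10\eps$. The diagonal entries of the positive matrix $\re h(0)$ thus have norms at most $2\eps$ and $10\eps$, so its off-diagonal entries have norm at most $\sqrt{20}\,\eps$. Since $\|A\|\le\eps$, it follows that $\|J^*DJ\|\le10\eps$. Altogether $\|h(0)\|\le20\eps$, and \eqref{harnack} gives the first estimate.

Finally we close the loop. Put $g(z)=J^*(1-D\pi(z))^{-1}W$, so that $\|g\|_r\le(1-r)^{-1}$. If $k=(1-D\pi(z))^{-1}W\xi$ and $v=zJ^*k$, then $Jv+\pi(z)Qk=\pi(z)k$, and \eqref{loop} holds with $y=F(z)\xi$. This means that
\[
\col{F(z)}{g(z)}=S(z)\col{zg(z)}{1}=\col{zg(z)}{1}-h(z)\col{zg(z)}{1}.
\]
The second row shows that $\|g-1\|_r$ is at most a constant, depending only on $r$, times $\eps$. Multiplying on the left by the row $(1\ \ z)$ gives
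\[
F(z)-z=-\row1zh(z)\col{zg(z)}{1}.
\]
The other two estimates follow.
\end{proof}

\section{The Berkson-Porta Formula.}\label{generators}

We first differentiate the semigroup. The telescoping argument for the existence of the generator is of a familiar kind \cite{BP,RS,AW}. The representation of the generator comes from Proposition~\ref{approx}.

\begin{proposition}\label{direct}
Let $\{F_t\}_{t\ge0}$ be a composition semigroup of non-commutative self-maps of $\D(\cB)$ with $\eps(F_t)\to0$ as $t\downarrow0$. Then there is a Herglotz function $h$ with values in $M_2(\cB^{**})$ such that
\[
\lim_{t\downarrow0}\left\|\frac{F_t-\id}{t}-X_h\right\|_r=0\qquad\text{for all }r<1,
\]
and $dF_t/dt=X_h\circ F_t$.
\end{proposition}

\begin{proof}
Write $G_t=F_t-\id$, $\eps(t)=\eps(F_t)$ and $\omega(s)=\sup_{t\le s}\eps(t)$. Constants $C_r$ may change from line to line. For small $t$, Proposition~\ref{approx} gives $\|G_t\|_r\le C_r\eps(t)$. By the Cauchy estimates, $G_t$ has Lipschitz constant at most $C_r\eps(t)$ on the ball of radius $(1+r)/2$, and $\eps(t)\le3\|G_t\|_{1/2}$.

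Fix $r$, and let $s$ be so small that $F_t$ maps the ball of radius $r$ into the ball of radius $(1+r)/2$ for all $t\le s$. For an integer $m\ge1$ with $mt\le s$, the identity $G_{mt}=\sum_{j<m}G_t\circ F_{jt}$ gives
\begin{equation}\label{telescope}
\|G_{mt}-mG_t\|_r\le C_r\,m\,\eps(t)\,\omega(s).
\end{equation}
For $r=1/2$, it follows that $m\eps(t)\le C\omega(s)(1+m\eps(t))$ with an absolute constant $C$. Choosing $s$ with $C\omega(s)\le1/2$, we get $m\eps(t)\le1$ whenever $mt\le s$. Thus $\eps(t)=O(t)$ and $\omega(t)=O(t)$.

Return to \eqref{telescope} with any $r$ and any small $s$. Take $m=\lfloor s/t\rfloor$ and let $t\downarrow0$. Since $G_s-G_{mt}=G_{s-mt}\circ F_{mt}$ tends to $0$ uniformly on the ball of radius $r$, we obtain
\[
\limsup_{t\downarrow0}\|G_s/s-G_t/t\|_r\le C_rs .
\]
So $G_t/t$ converges in each norm $\|\cdot\|_r$ to an analytic function $X$. The orbit $t\mapsto F_t(z)$ is continuous, because $F_{t+s}(z)=F_t(F_s(z))$ and the $F_t$ are uniformly Lipschitz near $z$. Its right derivative is the continuous function $X(F_t(z))$. Hence $dF_t/dt=X\circ F_t$.

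Let $h_t$ be the Herglotz function associated to $F_t$ by Proposition~\ref{approx}. For each $r$, the norms $\|h_t/t\|_r$ are bounded as $t\downarrow0$. Let $h$ be the pointwise weak$^*$ limit of $h_t/t$ along an ultrafilter converging to $0$. It is a non-commutative function with values in $M_2(\cB^{**})$, and $\re h\ge0$. Since $\|G_t/t-X_{h_t/t}\|_r=O(t)$ and multiplication is separately weak$^*$ continuous, $X=X_h$.
\end{proof}

For the converse, we reduce to one variable and verify a flow invariance condition of the type studied in \cite{RS}.

\begin{proposition}\label{converse}
Let $h$ be a Herglotz function with values in $M_2(\cB^{**})$ such that $X=X_h$ has values in $\cB$. Then the flow $F_t$ of $\dot z=X(z)$ exists on $\D(\cB)$ for all $t\ge0$. It is a composition semigroup of non-commutative functions, and $\|F_t-\id\|_r=O(t)$ as $t\downarrow0$, for each $r<1$.
\end{proposition}

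\begin{proof}
By \eqref{harnack}, $X$ is bounded and Lipschitz on each ball of radius less than one, uniformly in the matrix size. So solutions exist locally and are unique.

Let $z\in M_n(\cB)$ have norm $r\in(0,1)$, put $u=z/r$, and let $\varphi$ be a functional of norm one with $\varphi(u)=1$. We claim that
\begin{equation}\label{inward}
\re\varphi(X(z))\le(1-r^2)\|X(0)\|.
\end{equation}
Write $\varphi=\langle\sigma(\cdot)\xi,\eta\rangle$, with $\sigma$ a unital representation of $M_n(\cB)$ and $\xi,\eta$ unit vectors. Then $\sigma(u)\xi=\eta$ and $\sigma(u)^*\eta=\xi$. Extend $\sigma$ normally to the bidual, and let $\hat h(\zeta)\in M_2(\C)$ be the compression of $\sigma(h(\zeta u))$ by the isometry $(\alpha,\beta)\mapsto(\alpha\eta,\beta\xi)$. Then $\re\hat h\ge0$. For $0<\rho\le1$ put
\[
f_\rho(\zeta)=-\row1\zeta\hat h(\rho\zeta)\col\zeta1 .
\]
We have $f_1(\zeta)=\varphi(X(\zeta u))$, and $a=f_\rho(0)$ does not depend on $\rho$. For $\rho<1$ and $|\zeta|=1$, the positivity of $\re\hat h$ gives $\re(\bar\zeta f_\rho(\zeta))\le0$. Therefore the analytic function $(f_\rho(\zeta)-a+\bar a\zeta^2)/\zeta$ has nonpositive real part on the unit circle, and hence in the disc. Evaluating at $\zeta=r$ and letting $\rho\uparrow1$ proves \eqref{inward}.

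Along a solution, $r(t)=\|z(t)\|$ is locally Lipschitz. At a point $t>0$ where it is differentiable, either $r(t)=r'(t)=0$, or $r'(t)=\re\varphi(X(z(t)))$ for a functional $\varphi$ as above. So \eqref{inward} gives
\[
\artanh\|z(t)\|\le\artanh\|z(0)\|+t\|X(0)\| .
\]
Thus solutions exist for all $t\ge0$, and $\|F_t-\id\|_r=O(t)$. Since $X$ is a non-commutative function, Picard iteration preserves every relation $sz=z's$ with $s$ a scalar matrix. The bound just proved lets us repeat this over any finite time interval. Hence each $F_t$ is a non-commutative function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Transfer the semigroup to $\D(\cB)$, and let $T_t=F_t'(0)$, a complete contraction on $\cB$. Under either continuity hypothesis, $F_t(0)\to0$.

Under the hypothesis of (a), the Cauchy estimates give $\|T_t-\id\|\to0$. Under the hypothesis of (b), the Cauchy integral formula and dominated convergence give $T_{t_k}(x)\to x$ in norm, for every $x\in\cB$ and every sequence $t_k\downarrow0$. Proposition~\ref{pointwise} then gives $\|T_t-\id\|\to0$ in this case too. By Lemma~\ref{autocb}, $\eps(F_t)\to0$. Proposition~\ref{direct} and \eqref{cayley} now prove (a) and the first assertion of (b).

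If $\cB$ is a von Neumann algebra, its identity map extends to a normal $*$-homomorphism $\cB^{**}\to\cB$. Applying it to the entries of $P$ preserves \eqref{formula} and the inequality $\im P\ge0$. This completes (b).

Part (c) follows from Proposition~\ref{converse}, formula \eqref{cayley}, and uniqueness for the differential equation.
\end{proof}

The $F$-transforms of operator-valued distributions increase the imaginary part. For maps with this property, Theorem~\ref{main} yields the generation theorem of \cite[Section 3]{AW} in a form with no boundedness or asymptotic conditions.

\begin{corollary}
Over any unital C$^*$-algebra $\cB$, taking the generator is a bijection from the composition semigroups of non-commutative self-maps of $H^+(\cB)$ with
\[
\im F_t(b)\ge\im b,\qquad \lim_{t\downarrow0}F_t(i1)=i1,
\]
onto the Pick functions with values in $\cB$.
\end{corollary}

\begin{proof}
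Each $F_t-\id$ is a Pick function, so \eqref{harnack} shows that $F_t\to\id$ uniformly on every $H_R$. By Theorem~\ref{main} the generator exists, and it is a limit of Pick functions. Conversely, for a Pick function $\Phi$ take $P=\Phi\oplus0$. The resulting semigroup satisfies $\frac{d}{dt}\im F_t=\im\Phi\circ F_t\ge0$.
\end{proof}

\section{Semigroups of Linear Maps.}\label{linear}

For Schur and Herz-Schur multipliers, the generators of contractive semigroups were described by Knudby \cite{Knudby}. The linear case of our formula gives a description for all norm continuous semigroups of complete contractions on $\cB$.

\begin{theorem}\label{lindblad}
Let $L$ be a bounded linear map on $\cB$. The maps $e^{tL}$, $t\ge0$, are completely contractive if and only if
\[
L(x)=kx+xl+\Psi(x),
\]
where $k,l\in\cB^{**}$ and $\Psi:\cB\to\cB^{**}$ is a linear map such that
\begin{equation}\label{domination}
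\mat{-k-k^*}{\Psi(x)}{\Psi(x)^*}{-l-l^*}\ge0
\end{equation}
for all $n$ and all contractions $x\in M_n(\cB)$. If $\cB$ is a von Neumann algebra, $\cB^{**}$ may be replaced by $\cB$.
\end{theorem}

\begin{proof}
Given $k,l,\Psi$, the function $h(z)=-\left(\begin{smallmatrix}k&\Psi(z)\\0&l\end{smallmatrix}\right)$ is Herglotz and $X_h=L$. By Proposition~\ref{converse}, $e^{tL}$ preserves $\D(\cB)$.

Conversely, suppose the $e^{tL}$ are completely contractive. By Lemma~\ref{autocb} and Proposition~\ref{direct}, $L=X_h$ for a Herglotz function $h$. If $\cB$ is a von Neumann algebra, we may take $h$ with values in $M_2(\cB)$ as before. For $|\lambda|=1$, the Herglotz function
\[
h_\lambda(z)=\mat100\lambda h(\lambda z)\mat100{\bar\lambda}
\]
satisfies $X_{h_\lambda}(z)=\bar\lambda L(\lambda z)=L(z)$. Its average over $\lambda$ has constant diagonal entries, which we call $-k$ and $-l$, and its lower left entry is zero. Its upper right entry is therefore $-(L(z)-kz-zl)=-\Psi(z)$. The positivity of its real part, evaluated at $-z$, is \eqref{domination}.
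\end{proof}

Our proof did not use the following theorem, which we can now recover.

\begin{corollary}[Christensen and Evans \cite{CE}]\label{CE}
If $L$ is bounded and the maps $e^{tL}$, $t\ge0$, are completely positive, then $L(x)=\kappa x+x\kappa^*+\Psi(x)$ with $\kappa\in\cB^{**}$ and $\Psi:\cB\to\cB^{**}$ completely positive.
\end{corollary}

\begin{proof}
Subtracting $\frac12(L(1)x+xL(1))$ and using the Trotter product formula, we may assume $L(1)=0$. Then Theorem~\ref{lindblad} applies. Since $L(x)=L(x^*)^*$, we may replace $k$, $l$ and $\Psi$ by $\kappa=\frac12(k+l^*)$, $\kappa^*$ and $\frac12(\Psi(x)+\Psi(x^*)^*)$, and \eqref{domination} is preserved. Now $\Psi(1)=-\kappa-\kappa^*$, so \eqref{domination} gives $\Psi(1-x)\ge0$ for every self-adjoint contraction $x\in M_n(\cB)$.
\end{proof}

We close with three examples which show the role of the hypotheses in Theorem~\ref{main}.

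\begin{remark}
\emph{The bidual is needed.} Let $\cB$ be the unitization of the compact operators on $\ell^2$, let $q$ be a projection with infinite rank and corank, and let $L(x)=i(qx-xq)$. This generates a group of $*$-automorphisms, which commutes with the Cayley transform. Suppose $P$ could be chosen with values in $M_2(\cB)$. The proof of Theorem~\ref{lindblad} would then give $k,l\in\cB$.

For a unitary $u\in\cB$, let $Y$ be the matrix in \eqref{domination} at $x=-u$. Then
\[
\row1uY\col1{u^*}=-2\re(L(u)u^*)=0.
\]
As $Y\ge0$, it annihilates this column, and so $\Psi(u)=-(k+k^*)u$. Since $L(1)=0$, we get $L(x)=xl-lx$ for all $x$. Then $iq+l$ is a scalar, which is impossible because $q\notin\cB$.
\end{remark}

\begin{remark}
\emph{The formula fails for semigroups which are only holomorphic.} Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann \cite{KOST} constructed a generator $L$ of a semigroup of positive maps on $M_3(\C)$ which is not of the form $\kappa x+x\kappa^*+\Psi(x)$ with $\Psi$ positive. As above, we may assume $L(1)=0$. Then $e^{tL}$ is a semigroup of holomorphic self-maps of the open unit ball of $M_3(\C)$. Suppose $L=X_h$ for a holomorphic map $h$ from this ball to $M_6(\C)$ with $\re h\ge0$. The proofs of Theorem~\ref{lindblad} and Corollary~\ref{CE}, with $n=1$, would produce the excluded decomposition.
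\end{remark}

\begin{remark}
\emph{Pointwise continuity is not enough for general C$^*$-algebras.} The rotation group of $C(\mathbb T)$ acts on $H^+(C(\mathbb T))$ with norm continuous orbits, but its generator is not everywhere defined. Semigroups with such unbounded generators are outside the scope of this paper.
\end{remark}

\appendix

\section{Automatic continuity}

Here we show that, for complete contractions, weak forms of convergence to the identity imply convergence in the completely bounded norm. We use three known results.
\begin{enumerate}[(I)]
\item A complete contraction $\cB\to\cL(\cH)$ has the form $V^*\pi(\cdot)W$, with $\pi$ a unital $*$-representation and $V,W$ contractions \cite{Paulsen}. This is also contained in Theorem~\ref{realization}.
\item A bounded unital homomorphism $\rho:\cB\to\cL(\cH)$ satisfies
\[
\Big\|\sum_j\rho(y_j)^*\rho(y_j)\Big\|\le\|\rho\|^4\Big\|\sum_jy_j^*y_j\Big\|
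\]
for every finite family $y_j\in\cB$ (Haagerup \cite{Haagerup}; see also \cite[Chapter 7]{Pisier}).
\item A sequence of completely positive maps on a von Neumann algebra which converges to the identity pointwise in norm converges uniformly (Elliott \cite{Elliott}).
\end{enumerate}
The first proof follows the cyclic vector argument of Christensen \cite{Christensen} and Haagerup \cite{Haagerup}.

\begin{lemma}\label{autocb}
Every complete contraction $T:\cB\to\cB$ satisfies $\|T-\id\|_{\cb}\le25\|T-\id\|^{1/2}$.
\end{lemma}

\begin{proof}
We may assume $0<\eps=\|T-\id\|\le1$. It suffices to estimate $\sigma\circ(T-\id)$ for a representation $\sigma$ on $\cH$ with a cyclic unit vector $\Omega$. Write $\sigma\circ T=V^*\pi(\cdot)W$. For every unitary $u\in\cB$,
\begin{equation}\label{unitary}
\|\pi(u)W-V\sigma(u)\|^2\le2\|T(u)-u\|.
\end{equation}
By the Russo-Dye theorem, $\delta(x)=\pi(x)W-W\sigma(x)$ has norm at most $2\sqrt{2\eps}\le3\sqrt\eps$. So
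\[
x\mapsto\mat{\pi(x)}{\delta(x)/(3\sqrt\eps)}{0}{\sigma(x)}
\]
is a unital homomorphism of norm at most $2$. By (II), $\|\delta(y)\|\le12\sqrt\eps\,\|y\|$ for all columns $y\in M_{n,1}(\cB)$.

The vectors $\sigma(y)\xi$, with $y$ a column, $\|y\|\le1$ and $\|\xi\|\le1$, are dense in the unit ball of $\cH^n$. Indeed, if $a$ is a column with $\|\sigma(a)\Omega\|<1$, take $y=a(a^*a+s)^{-1/2}$ and $\xi=\sigma(a^*a+s)^{1/2}\Omega$ for small $s>0$. For $x\in M_n(\cB)$ we have $\delta(x)\sigma(y)=\delta(xy)-\pi(x)\delta(y)$, and therefore $\|\delta\|_{\cb}\le24\sqrt\eps$. The lemma now follows from
\[
\sigma(T(x)-x)=V^*\delta(x)+\sigma(T(1)-1)\sigma(x).\qedhere
\]
\end{proof}

\begin{proposition}\label{pointwise}
Let $T_k$ be a sequence of complete contractions on a von Neumann algebra $\cM$ such that $T_k(x)\to x$ in norm for every $x$. Then $\|T_k-\id\|\to0$.
\end{proposition}

\begin{proof}
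Let $\cM\subset\cL(\cH)$ and write $T_k=V_k^*\pi_k(\cdot)W_k$. By \eqref{unitary}, $\|V_k-W_k\|\to0$. Since the unitaries span $\cM$, we also get $\pi_k(a)W_k-W_ka\to0$ and $\pi_k(a)V_k-V_ka\to0$ in norm for each $a\in\cM$. Hence, for fixed $a,b\in\cM$,
\begin{equation}\label{module}
\sup_{\|x\|\le1}\|T_k(axb)-aT_k(x)b\|\to0 .
\end{equation}
For a projection $p$, let $T_k^p$ be the complete contraction $x\mapsto pT_k(x)p$ on $p\cM p$. Applying \eqref{module} to central projections, we may treat separately the cases where $\cM$ is of type I and where it has no type I summand.

In the first case $\cM$ is injective, so there is a completely positive contractive projection $\mathbb E$ of $\cL(\cH)$ onto $\cM$. The maps $\mathbb E(W_k^*\pi_k(\cdot)W_k)$ are completely positive and lie within $\|V_k-W_k\|$ of $T_k$. The result follows from (III).

In the second case, suppose $\gamma=\limsup\|T_k-\id\|>0$. By repeated halving, there are orthogonal projections $p_1,p_2,\dots$ such that $1$ is a sum of $2^j$ projections equivalent to $p_j$. Fix $j$, and choose $v_1,\dots,v_{2^j}$ with $v_\alpha^*v_\alpha=p_j$ and $\sum v_\alpha v_\alpha^*=1$. By \eqref{module}, uniformly for $\|x\|\le1$,
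\[
T_k(x)-x=\sum_{\alpha,\beta}v_\alpha\,(T_k^{p_j}-\id)(v_\alpha^*xv_\beta)\,v_\beta^*+o(1).
\]
Thus $\limsup_k\|T_k^{p_j}-\id\|_{\cb}\ge\gamma$. Lemma~\ref{autocb} gives
\[
\limsup_k\|T_k^{p_j}-\id\|\ge\gamma':=(\gamma/25)^2\qquad\text{for every }j.
\]
We can therefore choose $k_1<k_2<\cdots$ and contractions $y_j\in p_j\cM p_j$ such that $\|T_{k_j}^{p_j}(y_j)-y_j\|\ge\gamma'/2$, and such that the supremum in \eqref{module} is at most $1/j$ for $k=k_j$ and $a=b=p_j$. The strong sum $y=\sum y_j$ is a contraction with $p_jyp_j=y_j$, and
\[
\|T_{k_j}(y)-y\|\ge\|p_jT_{k_j}(y)p_j-y_j\|\ge\gamma'/2-1/j .
\]
This contradicts $T_k(y)\to y$.
\end{proof}

\end{document}
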